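# The maximum diameter of simplicial complexes and pseudomanifolds, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_s(n,d)$ be the maximum diameter of a strongly connected pure $(d-1)$-complex on $n$ vertices. We prove that $H_s(n,d)=\Theta\big(\frac1n\binom nd\big)$, with absolute constants, for all $2\le d\le n-2$. We also prove that $H_s(n,d)\sim\frac1{d-1}\binom n{d-1}$ whenever $d=o(n)$. For pseudomanifolds without boundary, we determine the order of the maximum diameter for all $n\ge(1+\varepsilon)d$, and its asymptotics for $d=o(n^{1/3})$. Earlier sharp results treated fixed $d$.

## 1. Introduction

A *pure $(d-1)$-complex* on $[n]$ is a family of $d$-subsets of $[n]$, called facets. Not every element of $[n]$ has to be used. The *dual graph* joins two facets that share $d-1$ elements. The complex is *strongly connected* if this graph is connected, and its *diameter* is the diameter of this graph. A *pseudomanifold* (without boundary) is a strongly connected complex in which every $(d-1)$-set lies in zero or two facets.

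Let $H_s(n,d)$ and $H_{pm}(n,d)$ be the maximum diameters of strongly connected complexes and of pseudomanifolds, respectively.

The Johnson graph $J(n,d)$ is the dual graph of the family of all $d$-sets. Its metric is $\rho(F,G)=|F\setminus G|$. Santos [S] observed that $H_s(n,d)$ is the length of a longest induced path in $J(n,d)$. Taking complements gives $H_s(n,d)=H_s(n,n-d)$. With $k=\min(d,n-d)\ge2$, his count of the $(k-1)$-sets along such a path gives

$$H_s(n,d)\le\frac1{k-1}\binom n{k-1}=\frac k{k-1}\cdot\frac1{n-k+1}\binom nd. \tag{1}$$

### Previous results

Criado and Santos [CS] proved that, for each $d$, there are infinitely many $n$ with $H_s(n,d)\ge (n/(d+2))^{d-1}-3$. For **fixed** $d$ and $n\to\infty$, this has been improved as follows.

* Criado and Newman [CN] came within a factor $O(d^2)$ of (1).
* Bohman and Newman [BN] showed that (1) is asymptotically sharp. As noted in [GPRS], this also follows from work of Dębski, Lonc and Rzążewski, and Gould and Kelly improved the error term.
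* Parczyk, Rathke and Szabó [PRS] settled $d=3$. Glock, Parczyk, Rathke and Szabó [GPRS] then proved, for every $d\ge3$,
$$H_s(n,d)=\left\lfloor\frac1{d-1}\binom n{d-1}-\frac d{d-1}\right\rfloor\qquad\text{for }n>n_0(d). \tag{2}$$
* For pseudomanifolds, Bohman and Newman [BN] proved
$$H_{pm}(n,d)=(1+o(1))\frac2{d^2}\binom n{d-1}\qquad\text{for fixed }d\ge3. \tag{3}$$

These results require $n$ to be large in terms of $d$. They do not cover, for instance, $n=2d$, the central case of the Hirsch problem that motivated the question.

The best estimates uniform in $d$ that we know of come from snakes in hypercubes [AK] and in powers of complete graphs [W2]. Since $K_{\lfloor n/d\rfloor}^d$ is an induced subgraph of $J(n,d)$, they give $H_s(n,d)=\Omega(\lfloor n/d\rfloor^{d-1})$ for $n\ge 2d$. Like the bound of [CS], this falls short of (1) by a factor exponential in $d$.

### New results

**Theorem 1.** There are absolute constants $C,k_0$ such that, whenever $k=\min(d,n-d)\ge k_0$,
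$$H_s(n,d)\ge\left(1-\frac{(\log k)^C}{k}\right)\frac1n\binom nd .$$

**Corollary 2.**

(a) There is an absolute constant $c>0$ such that, for all $2\le d\le n-2$,
$$\frac cn\binom nd\le H_s(n,d)\le\frac4n\binom nd .$$

(b) If $n\to\infty$ and $2\le d=o(n)$, then $H_s(n,d)=(1+o(1))\frac1{d-1}\binom n{d-1}$.

In particular, $H_s(2d,d)=\Theta(4^d/d^{3/2})$. The largest diameter of a complex on $n$ vertices, over all dimensions, is $\Theta(2^n/n^{3/2})$.

**Theorem 3.** Let $n>d\ge3$.

(a) $H_{pm}(n,d)\le\frac2{d^2}\binom n{d-1}+1$.

(b) For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $H_{pm}(n,d)\ge\frac{c_\varepsilon}{d^2}\binom n{d-1}$ whenever $n\ge(1+\varepsilon)d$.

(c) If $n\to\infty$ and $d=o(n^{1/3})$, then $H_{pm}(n,d)=(1+o(1))\frac2{d^2}\binom n{d-1}$.

Part (a) is essentially the upper bound of [BN]. The new parts are (b) and (c).

We do not determine the leading constant when $d$ is proportional to $n$. For $d\sim\alpha n$ with $0<\alpha\le\frac12$, Theorem 1 and (1) differ by a factor tending to $1/(1-\alpha)\le2$. The same factor separates the Graham–Sloane lower bound [GS] from the packing upper bound for constant-weight codes of distance 4.

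### Method and conventions

We split the Johnson graph into small hypercubes and partition each hypercube into a few long induced paths. Checksums in the style of Graham and Sloane select a dense collection of mutually distant paths. We then join these paths through a reserved region of the graph. The joining routes pass through random intermediate points, as in Valiant's routing scheme [V].

A path $G_0,G_1,\dots$ in a graph is an **$s$-snake** if
$$\operatorname{dist}(G_i,G_j)\ge\min(|i-j|,\,s+1)\quad\text{for all }i,j.$$
A 1-snake is an induced path. We use 2-snakes to build pseudomanifolds. A *geodesic* is a shortest path.

In Sections 2–4 we work in $J(n,k)$, where $n\ge2k$ and $k$ exceeds a sufficiently large absolute constant. All implicit constants there are absolute, and $s\in\{1,2\}$. Put
$$\lambda=\lceil\ln k\rceil,\qquad D=4\lambda^4,\qquad \beta=\lceil\log_2(4(D+1)^7+1)\rceil .$$
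Let $g$ be the power of two with $5\beta<g\le10\beta$, and put $\ell=g-1$ and $R=4^\ell/g$. Then $g=\Theta(\log\lambda)$ and $R=\lambda^{O(1)}$.

## 2. Partitioning a hypercube into snakes

Write $Q_h$ for the $h$-dimensional hypercube. Wojciechowski [W1] partitioned it into boundedly many translates of an induced cycle. We also use translates, but need stronger separation.

**Lemma 4.** Let $u_1,\dots,u_{2^h}$ be a Hamiltonian path of $Q_h$, where $h\le D$. The vertices of $Q_h\times Q_{2\ell}$ can be partitioned into $R$ paths, each with the following properties.

(i) Its first component runs through $u_1,u_2,\dots$ in order, taking each value at exactly $g$ consecutive vertices.

(ii) Every subpath of length $g$ is a geodesic.

(iii) If $(u,z)$ and $(u',z')$ are at least $g$ steps apart on the path and $\operatorname{dist}(u,u')\le7$, then $\operatorname{dist}(z,z')\ge3$.

In particular, each path is a 2-snake. We call $u$ the *base* and $z$ the *tag* of $(u,z)$.

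*Proof.* Join distinct $a,b\in\{0,\dots,2^h\}$ if $\operatorname{dist}(u_t,u_{t'})\le7$ for some valid indices $t\in\{a,a+1\}$ and $t'\in\{b,b+1\}$. This graph has maximum degree at most $4(D+1)^7$. It therefore has a proper colouring $\chi$ by words in $\mathbb F_2^\beta$. Let $\omega(a)\in\mathbb F_2^\ell$ consist of five blocks equal to $\chi(a)$, followed by zeros.

View a tag as $\ell$ registers of two bits each. Define *version $a$* of register $i$ to be
$$(\omega(a)_i,\ \omega(a)_i+a)\in\mathbb F_2^2 .$$
Consecutive versions have opposite parity, so they differ in exactly one bit.

Define a path as follows. At base $u_t$, start with every register in version $t-1$. Update registers $1,\dots,\ell$ to version $t$, in this order. Then move the base to $u_{t+1}$, or stop if $t=2^h$.

Property (i) is clear. Any $g$ consecutive steps change each register once and the base once, which gives (ii).

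For (iii), let $u=u_t$ and $u'=u_{t'}$. At any vertex of the path, at most one of the five blocks of registers contains two different versions. So at least three blocks have a single version at each of our two vertices. In such a block, let the versions be $a\in\{t-1,t\}$ and $b\in\{t'-1,t'\}$. Every register is updated between the two vertices, so $a\ne b$. Thus $a$ and $b$ are joined, and $\chi(a)\ne\chi(b)$. Hence the two tags differ in each of these three blocks.

It remains to obtain a partition. Let $\pi:\mathbb F_2^{2\ell}\to\mathbb F_2^\ell$ record the parities of the registers. Let $f_i=e_1+\dots+e_i\in\mathbb F_2^\ell$, with $f_0=0$. Since $f_1,\dots,f_\ell$ is a basis, some linear map $\psi:\mathbb F_2^\ell\to\mathbb F_2^{\log_2g}$ sends these vectors to the $g-1$ distinct nonzero vectors.

The $g$ tags used at $u_t$ have $\pi$-images $(t-1)f_\ell+f_i$ for $0\le i\le\ell$. They therefore represent each coset of $U=\ker(\psi\pi)$ exactly once. So the $|U|=R$ translates of our path by $\{0\}\times U$ partition the cube. Translation preserves (i)–(iii). ∎

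## 3. Joining many snakes into one

### 3.1 Cells

Fix disjoint pairs of elements of $[n]$: there are $\lceil\lambda^2n/k\rceil$ *control pairs* and $\lceil\lambda^4n/k\rceil$ *work pairs*. Their total number is $p\le2\lambda^4n/k$. The two elements of a pair are *twins*, one called *low* and the other *high*. Let $A$ be the union of all pairs, $K\subset A$ the union of the control pairs, and $B=[n]\setminus A$.

A $k$-set $F$ *splits* a pair if it contains exactly one of its elements. The *profile* of $F$ records how many elements it has in each pair. A **cell** consists of all $k$-sets with a given profile and a given intersection with $B$.

A cell is an isometrically embedded hypercube. It has one coordinate for each split pair, equal to 1 when the high twin is chosen. Cells with the same profile are identified with the same hypercube through $F\mapsto F\cap A$.

Call a $k$-set, and its cell, *typical* if both of the following hold:

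* it splits at least $\lambda^2/2$ control pairs and has at most $3\lambda^2$ elements in $K$;
* it splits at least $\lambda^4/2$ work pairs and has at most $3\lambda^4$ elements in $A\setminus K$.

Typical cells have dimension at most $D$. Moreover,

$$\text{at least }\Big(1-\frac1k\Big)\binom nk\text{ of the }k\text{-sets are typical.} \tag{4}$$

To see this, include each element of $[n]$ independently with probability $k/n\le\frac12$. Each pair is split with probability at least $k/n$. By Chernoff's inequality, the conditions above fail with probability $e^{-\Omega(\lambda^2)}$. The random set has size exactly $k$ with probability $\Omega(k^{-1/2})$, and conditioning on this event proves (4).

**Definition.** An *$s$-admissible family* is a set of typical cells, each given one of $R$ colours, with the following property. If $F,F'$ lie in distinct cells of the family and $\rho(F,F')\le s$, then $F\cap A=F'\cap A$ and the two cells have different colours. The *weight* of the family is the total number of $k$-sets in its cells, divided by $R$.

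**Proposition 5.** If there is an $s$-admissible family of weight $W$, then $J(n,k)$ has an $s$-snake containing at least $(1-2/k)W/g$ edge-disjoint geodesic subpaths of length $g$.

The rest of this section proves the proposition.

### 3.2 Pieces, ports and tails

Let $\varphi(F)$ be the number of control pairs in which $F$ contains the high twin but not the low twin. Then $|\varphi(F)-\varphi(G)|\le2\rho(F,G)$. Put $E=2^{\lfloor\lambda^4/6\rfloor}$.

For each typical profile, write its hypercube as $(Q_c\times Q_w)\times Q_{2\ell}$, where $Q_c$ consists of the control coordinates. We have $w\ge\lambda^4/2-2\ell$, so $2^w\ge E^2$.

Order $Q_c\times Q_w$ by the reflected Gray code, with the control coordinates changing most slowly. The control part then follows a Hamiltonian path of $Q_c$ from weight 0 to weight 1. It holds each value for $2^w$ consecutive terms. Apply Lemma 4 to this order and number the resulting paths by the $R$ colours. All these choices depend only on the profile.

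In each cell of the admissible family, take the path numbered by the colour of that cell. These paths have $W$ vertices in total. Their maximal subpaths on which $\varphi\ge5$ are called **pieces**. Let $\mathcal S$ be the set of all vertices of all pieces.

By Lemma 4(i), the proportion of vertices of a path with $\varphi\le4$ is at most $(c+1)^42^{-c}\le1/k$. Hence
$$|\mathcal S|\ge(1-1/k)W. \tag{5}$$

On the first $gE^2$ vertices of a piece, the control part is constant and $\varphi=5$. The same holds on the last $gE^2$ vertices. Different pieces of one path are more than $g$ steps apart.

The first $E$ vertices of a piece are its *entry ports*, and the last $E$ are its *exit ports*. The **tail** of a port $F$ is the geodesic $F=F^0,F^1,\dots,F^5$ that changes its five nonzero control coordinates to zero, in some fixed order. Thus $\varphi(F^i)=5-i$.

We record four properties.

**(P1)** *Vertices of different pieces are at distance greater than $s$.*

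Within one cell, this follows from Lemma 4. Two vertices of different cells at distance at most $s$ would, by admissibility, be the same point of the same hypercube. They would also lie on paths with different numbers, but those paths are disjoint.

**(P2)** *Every $(k-s)$-set is contained in at most three members of $\mathcal S$.*

Such members are pairwise within distance $s$. By (P1) they lie on one piece, and there they are at most two steps apart.

**(P3)** *Let $F$ be a port, $1\le i\le5$ and $G\in\mathcal S$. If $G$ lies on the piece of $F$, at $t<g$ steps from $F$, then $\rho(F^i,G)=i+t$. Otherwise $\rho(F^i,G)>s$.*

In the first case $F$ and $G$ have the same control part, and Lemma 4(ii) applies. In the second case, suppose $\rho(F^i,G)\le s$. Since $\varphi(F^i)<\varphi(G)$, admissibility forces $G$ to lie in the cell of $F$. So $F$ and $G$ are at least $g$ steps apart on one path, and their bases are within distance $5+2=7$. By Lemma 4(iii), their tags differ in at least three coordinates. This is a contradiction, because $F^i$ has the same tag as $F$.

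**(P4)** *If $\varphi(Y)=0$ and $G\in\mathcal S$, then $\rho(Y,G)\ge3$.*

Indeed, $2\rho(Y,G)\ge\varphi(G)\ge5$.

### 3.3 Links

List the pieces in any order as $P_1,\dots,P_\nu$. For $1\le j<\nu$, a **$j$-link** is a 2-snake that

* begins with the tail of an exit port of $P_j$,
* continues through sets with $\varphi=0$, and
* ends with the reversed tail of an entry port of $P_{j+1}$.

A walk *covers* a $(k-s)$-set if one of its vertices contains that set. Two walks *conflict* if they cover a common $(k-s)$-set. Equivalently, they come within distance $s$ of each other.

Suppose we can choose a $j$-link for every $j$, with no two in conflict. Trim each piece at its chosen ports and concatenate the trimmed pieces and the links. The result is an $s$-snake, by the following three cases.

* For two vertices on pieces, use Lemma 4 and (P1).
* For two vertices on links, use the definition of a link and the absence of conflicts.
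* For a vertex on a piece and an interior vertex of a link, use (P3) and (P4).

A piece with $v\ge gE^2$ vertices retains at least $(v-2E-g)/g\ge(1-1/k)v/g$ edge-disjoint subpaths of length $g$. They are geodesics by Lemma 4(ii). Together with (5), this gives Proposition 5.

It remains to choose the links. Define a random walk $\Omega_j$ as follows. Independently and uniformly, choose an exit port $F$ of $P_j$, an entry port $F'$ of $P_{j+1}$, and a $k$-set $Z\subset[n]$. Let $X$ and $X'$ be the last vertices of the tails of $F$ and $F'$.

Choose independent uniform geodesics from $X$ to $Z$ and from $X'$ to $Z$. A geodesic from $X$ to $Z$ is specified by an order for removing $X\setminus Z$ and an order for adding $Z\setminus X$. Each tail followed by its geodesic is called a *half*. The walk $\Omega_j$ is the half from $F$ followed by the reverse of the half from $F'$. It has at most $2k+11$ vertices.

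**Claim A.** *$\Omega_j$ is a $j$-link with probability at least $e^{-O(\lambda^3)}$.*

*Proof.* We impose conditions on the ports, then on $Z$, and then on the geodesics.

Fix $F$. The ports $F'$ with $\rho(F,F')<4\lambda^2$ are pairwise within distance $8\lambda^2$ in a hypercube of dimension at most $D$. So there are at most $(D+1)^{8\lambda^2}\le E/2$ of them. Hence $\rho(F,F')\ge4\lambda^2$ with probability at least $\frac12$. In that case typicality lets us fix 3-sets
$$M\subset F\setminus(F'\cup K),\qquad M'\subset F'\setminus(F\cup K).$$

Next, require that $Z$ avoid $K\cup M\cup M'$, and that $\rho(X,Z)$ and $\rho(X',Z)$ be at least $k/4$. The first requirement holds with probability at least
$$\big(1-2(|K|+6)/n\big)^k=e^{-O(\lambda^2)}.$$
The second fails with probability at most $2e^{-k/8}$, by Hoeffding's inequality for the hypergeometric distribution. So both hold with probability at least $e^{-O(\lambda^2)}$.

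Now fix a 3-set $L\subset X\setminus(Z\cup K\cup M)$, and similarly $L'$ for $X'$. Fix also disjoint 3-sets $N\subset Z\setminus X$ and $N'\subset Z\setminus X'$. Require that the geodesic from $X$ to $Z$

* remove first $L$, and next all high control elements of $X$;
* remove $M$ last and add $N$ last.

Impose the corresponding conditions on the other geodesic. We have prescribed $O(\lambda^2)$ positions in the four orders, so these conditions hold with probability at least $k^{-O(\lambda^2)}=e^{-O(\lambda^3)}$.

We check that $\Omega_j$ is now a link. Since $\varphi(X)=0$, every high control element of $X$ is accompanied by its low twin. The high control elements are removed before any low one, and no control element is added. So $\varphi=0$ along this geodesic, and likewise along the other.

Let $0\le i<5$, and let $Y$ be the vertex $h\ge1$ steps after $X$ on its geodesic. The set $F^i\setminus Y$ contains $5-i$ high control elements and $\min(h,3)$ elements of $L$. Hence $\rho(F^i,Y)\ge\min(5-i+h,3)$. It follows that each half is a 2-snake.

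Finally, let $Y$ lie $h\ge1$ steps before $Z$ on $\Omega_j$, and let $Y'$ lie $h'\ge1$ steps after $Z$. The set $Y'\subset F'\cup K\cup Z$ avoids $M$. If $h\ge3$, then $M\subset Y$, so $\rho(Y,Y')\ge3$. The case $h'\ge3$ is symmetric. If $h,h'\le2$, then $Y\setminus Y'$ contains $h$ elements of $M$ and $h'$ elements of $N'$, so $\rho(Y,Y')\ge h+h'$. ∎

**Claim B.** *For every $(k-s)$-set $T$, we have $\sum_j\Pr[\Omega_j\text{ covers }T]\le k^{O(1)}/E$.*

*Proof.* Each port can be chosen for at most one $j$, and then with probability $1/E$. So it suffices to prove
$$\sum_{\text{ports }F}\Pr[\text{the random half from }F\text{ covers }T]\le k^{O(1)}. \tag{6}$$

If the tail of $F$ covers $T$, then $F$ contains a $(k-s)$-set obtained from $T$ by replacing at most five elements by their twins. By (P2), every $(k-s)$-set is therefore covered by at most $b=3(k+1)^5$ tails. So the tails contribute at most $b$ to (6).

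For the geodesics, group the ports by $a=|X\cap T|$, where $X=F^5$. Put $e=k-s-a$.

The law of the geodesic is invariant under the permutations of $[n]$ that preserve $X$. The orbit of $T$ under these permutations has size $\binom ka\binom{n-k}e$. A geodesic covers at most $(k+1)^3$ sets, so it covers $T$ with probability at most
$$(k+1)^3\Big/\left[\binom ka\binom{n-k}e\right].$$

On the other hand, $X$ contains a $(k-s)$-set with $a$ elements inside $T$ and $e$ elements outside $T$. So the number of ports with this value of $a$ is at most
$$b\binom{k-s}a\binom{n-k+s}e .$$

Since $e\le k\le n-k$,
$$\binom{n-k+s}e\Big/\binom{n-k}e=\prod_{i=1}^s\Big(1+\frac e{n-k-e+i}\Big)\le(k+1)^2 .$$
Each of the at most $k$ values of $a$ thus contributes at most $b(k+1)^5$. This proves (6). ∎

Independently for each $j$, sample $\Lambda_j$ from the law of $\Omega_j$ conditioned on being a $j$-link. Each outcome covers $k^{O(1)}$ sets. Conditioning on $\Lambda_j$ and applying Claims A and B, we get
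$$\sum_{j'\ne j}\Pr[\Lambda_j\text{ conflicts with }\Lambda_{j'}]\le\frac{k^{O(1)}e^{O(\lambda^3)}}E\le\frac18\qquad\text{for every }j.$$

We use the following standard form of the Lovász Local Lemma. If the probabilities of the events in each closed neighbourhood of a dependency graph sum to at most $\frac14$, then with positive probability no event occurs.

The conflict event for $\{j,j'\}$ is mutually independent of all conflict events that involve neither index. So the lemma applies, and some choice of links has no conflicts. This proves Proposition 5. ∎

## 4. Admissible families

**Lemma 6.** There is a 1-admissible family of weight at least $\big(1-\lambda^{O(1)}/k\big)\frac1n\binom nk$.

*Proof.* Divide $B$ into $\lceil|B|/R\rceil$ groups of size at most $R$. These groups and the $p$ pairs partition $[n]$ into $q$ classes, where
$$qR\le n+(p+1)R\le n\big(1+\lambda^{O(1)}/k\big).$$
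Label the classes bijectively by $\mathbb Z_q$, and let $\alpha(x)$ be the label of the class of $x$. Within each group of $B$, give the elements distinct labels $\gamma(x)\in\mathbb Z_R$.

The sum $\sum_{x\in F}\alpha(x)$ is constant on cells. Take all typical cells on which it has a given value. By (4), some value gives weight at least $(1-1/k)\binom nk/(qR)$. Colour each cell by $\sum_{x\in F\cap B}\gamma(x)$.

Suppose $F$ and $F'=F-x+y$ lie in distinct cells of this family. Then $\alpha(x)=\alpha(y)$, and $x,y$ are not twins. So they belong to the same group of $B$. Hence $F\cap A=F'\cap A$ and the colours differ. ∎

The next two lemmas are needed only for pseudomanifolds.

**Lemma 7.** If $n\ge k^3$, there is a 2-admissible family of weight at least
$$\big(2-o(1)-O(k^3/n)\big)\frac1{n^2}\binom nk,$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $n$.

*Proof.* We use the extended Preparata code [P]. For every power of four $r\ge16$, it consists of $2^r/r^2$ even-weight vectors of $\mathbb F_2^r$ at pairwise Hamming distance at least 6. Choose $r$ with $n/(4k)<r\le n/k$.

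Partition $A$ into $\lceil p/\lambda^5\rceil=O(r/\lambda)$ classes, each a union of at most $\lambda^5$ pairs. Partition $B$ as equally as possible into $r'=r-\lceil p/\lambda^5\rceil$ classes. Let $m$ be the least prime with $m\ge n/r'$. Then $k\le m=O(k)$, and every class has at most $m$ elements. By the prime number theorem, $rm=(1+o(1))n$.

Choose a prime $m'\in[\lambda^5,2\lambda^5]$. Within each class of $A$, label the pairs injectively by $\mathbb F_{m'}$. Within each class of $B$, label the elements injectively by $\mathbb F_m$. Since $(m')^2R\le k\le m$, we can fix an injection $\iota:\mathbb F_{m'}^2\times[R]\to\mathbb F_m$.

Consider only typical $k$-sets that meet each class at most once. This excludes a proportion at most $1/k+O(k^3/n)$ of all $k$-sets. For such a set $F$, let $v(F)\in\mathbb F_2^r$ be the indicator vector of the classes it meets.

Using a fixed order of the classes, list the labels of $F\cap A$ as $x_1,x_2,\dots$ and those of $F\cap B$ as $y_1,y_2,\dots$. These lists have lengths at most $D\le m'$ and $k\le m$. Define the Reed–Solomon checksums
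$$\tau(F)=\Big(\sum x_i,\ \sum ix_i\Big),\qquad \sigma_1(F)=\sum y_i,\qquad \sigma_2(F)=\sum iy_i .$$
All these data are constant on cells. Changing one or two entries of $x$ changes $\tau$. Likewise, changing one or two entries of $y$ changes $(\sigma_1,\sigma_2)$.

Translate the Preparata code by a uniform random vector whose weight has the parity of $k$. Independently choose uniform $a_1,a_2\in\mathbb F_m$. Include the cell of $F$, with colour $\gamma\in[R]$, if $v(F)$ lies in the translated code and
$$\sigma_1(F)=a_1,\qquad\sigma_2(F)=a_2+\iota(\tau(F),\gamma).$$
Each cell under consideration is included with probability $2R/(rm)^2$. So some outcome has the required weight.

Let $F,F'$ lie in distinct included cells, with $\rho(F,F')\le2$. The vectors $v(F)$ and $v(F')$ are within Hamming distance 4, so they are equal. The lists $(x,y)$ and $(x',y')$ therefore differ in one or two positions.

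If $y=y'$, then injectivity of $\iota$ gives $\tau(F)=\tau(F')$. This forces $x=x'$, a contradiction. So $y\ne y'$, and since $\sigma_1$ agrees, they differ in exactly two positions. Thus $F\cap A=F'\cap A$. Now $\tau$ agrees and $\sigma_2$ does not, so the colours differ. ∎

**Lemma 8.** If $n\le k^4$, there is a 2-admissible family of weight $\Omega\big(\frac1{n^2}\binom nk\big)$.

*Proof.* We use unique factorisation, as in classical constructions of Sidon sets. Let $q$ be a power of two with $2n^{1/5}\le q<4n^{1/5}$.

Among the irreducible polynomials in $\mathbb F_q[t]$ with constant term 1, there are $(q^5-q)/5\ge n$ of degree 5. There are $(q^4-q^2)/4\ge n^{4/5}$ of degree 4, and $p\le2\lambda^4n^{3/4}\le n^{4/5}$.

Assign distinct such polynomials of degree 5 to the elements of $B$. Assign distinct such polynomials of degree 4 to the pairs, and give both twins the polynomial of their pair. Let
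$$\Pi(F)=1+\pi_1(F)t+\pi_2(F)t^2+\cdots$$
be the product of the polynomials of the elements of $F$. Two $k$-sets have the same product exactly when they lie in the same cell.

Since $R\le q$, we can fix an injection $\iota:[R]\to\mathbb F_q$. Choose $a_0\in\mathbb Z_3$ and $a_1,\dots,a_{10}\in\mathbb F_q$ independently and uniformly. Include the cell of a typical set $F$, with colour $\gamma$, if
$$|F\cap A|\equiv a_0\pmod 3,\qquad \pi_i(F)=a_i\ \ (1\le i\le9),\qquad \pi_{10}(F)=a_{10}+\iota(\gamma).$$
Each typical cell is included with probability $R/(3q^{10})=\Omega(R/n^2)$. So some outcome has the required weight.

Let $F,F'$ lie in distinct included cells, with $\rho(F,F')\le2$. By the congruence modulo 3, the sets $F\setminus F'$ and $F'\setminus F$ have equally many elements of $A$. Hence $\Pi(F\setminus F')$ and $\Pi(F'\setminus F)$ are distinct polynomials of the same degree, which is at most 10.

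They agree modulo $t^{10}$, because $\Pi(F\cap F')$ is invertible modulo every power of $t$. So their degree is exactly 10, and they differ modulo $t^{11}$. The first fact shows that both differences consist of two elements of $B$, so $F\cap A=F'\cap A$. The second gives $\pi_{10}(F)\ne\pi_{10}(F')$, so the colours differ. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Let $k=\min(d,n-d)$ be sufficiently large. Lemma 6 and Proposition 5 give an induced path in $J(n,k)\cong J(n,d)$ of length at least
$$\big(1-\lambda^{O(1)}/k\big)\frac1n\binom nk .$$
This proves Theorem 1.

The upper bound in Corollary 2(a) follows from (1). Theorem 1 gives the lower bound for all sufficiently large $k$. For each of the finitely many other values of $k$, and for $n$ large, use (2) or $H_s(n,2)=n-2$. Only finitely many pairs $(n,d)$ remain, and each has $H_s(n,d)\ge1$.

For Corollary 2(b), we may pass to subsequences and assume that $d$ is constant or tends to infinity. In the first case, use (2) or $H_s(n,2)=n-2$. In the second case, the ratio of the bounds in Theorem 1 and (1) tends to 1, because $d=o(n)$. ∎

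## 6. Pseudomanifolds

As in [CN] and [BN], we obtain a pseudomanifold as the boundary of a path of simplices of one dimension higher.

**Lemma 9.** Let $d\ge3$ and $g\ge4$. Suppose a 2-snake $G_0,\dots,G_m$ in $J(n,d+1)$ contains $w\ge1$ edge-disjoint geodesic subpaths of length $g$. Then $H_{pm}(n,d)\ge(g-3)w$.

*Proof.* Let $\mathcal M$ consist of the $d$-sets contained in exactly one $G_i$, and call $i$ the *level* of such a facet. The only other $d$-subsets of the $G_i$ are the distinct sets $S_i=G_{i-1}\cap G_i$.

Let $T$ be a $(d-1)$-set for which $I=\{i:T\subset G_i\}$ is nonempty. By the snake condition, any two indices in $I$ differ by at most 2. Also $G_{i-1}\cap G_{i+1}\subset G_i$, since $G_{i-1},G_i,G_{i+1}$ is a geodesic. Hence $I$ is an interval.

Each $G_i$ with $i\in I$ has two $d$-subsets containing $T$, and exactly $|I|-1$ of the sets $S_i$ contain $T$. So $T$ lies in exactly $2|I|-2(|I|-1)=2$ facets of $\mathcal M$.

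Facets of the same level are pairwise adjacent. For all but at most two elements $v\in S_i$, both $G_{i-1}-v$ and $G_i-v$ are facets, and they are adjacent. Since $|S_i|=d\ge3$, the dual graph is connected. Thus $\mathcal M$ is a pseudomanifold.

Take any path in its dual graph from level 0 to level $m$. Let $t_a$ be the first time at which the level is at least $a$. Levels of adjacent facets differ by at most 2, so the level at time $t_a$ is $a$ or $a+1$.

If $G_a,\dots,G_{a+g}$ is a geodesic, the facets at times $t_a$ and $t_{a+g-1}$ share at most $(d+1)-(g-2)$ elements. Hence $t_{a+g-1}-t_a\ge g-3$. Edge-disjoint geodesic subpaths give non-overlapping time intervals, so the path has length at least $(g-3)w$. ∎

**Proof of Theorem 3(a).** We give a local form of the classical fact that the dual graph of a pseudomanifold is $d$-connected.

Let $F$ be a facet. For $x\in F$, let $F_x$ be the other facet containing $F-x$. For distinct $x,y\in F$, the link of $F\setminus\{x,y\}$ in the complex is a disjoint union of cycles. Going around the cycle through the edge $xy$ gives a dual path $P_{xy}$ from $F_x$ to $F_y$. Its interior facets meet $F$ exactly in $F\setminus\{x,y\}$.

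There are therefore $d$ internally disjoint paths from $F_x$ to $F_y$. They are the path through $F$, the path $P_{xy}$, and the paths $P_{xz}P_{zy}$ for $z\in F\setminus\{x,y\}$.

Let $\delta$ be the diameter, and arrange the facets in layers by their distance from one end of a geodesic of length $\delta$. For $0<i<\delta$, the facet of this geodesic in layer $i$ has neighbours in layers $i-1$ and $i+1$. All $d$ paths between those neighbours meet layer $i$, so that layer has at least $d$ facets.

The number $f$ of facets thus satisfies $f\ge d(\delta-1)$. Counting $(d-1)$-sets gives $df\le2\binom n{d-1}$, and (a) follows.

**Proof of Theorem 3(b) and (c).** Let $k=\min(d+1,n-d-1)$, so that $J(n,k)\cong J(n,d+1)$. For large $k$, Proposition 5 and Lemma 9 show that a 2-admissible family of weight $W$ gives
$$H_{pm}(n,d)\ge(1-3/g)(1-2/k)W. \tag{7}$$
Here $g\to\infty$ as $k\to\infty$. We also use the identity
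$$\frac1{n^2}\binom n{d+1}=\frac{(n-d)(n-d+1)}{n^2}\cdot\frac1{d(d+1)}\binom n{d-1}. \tag{8}$$

For (b), suppose $n\ge(1+\varepsilon)d$. If $d$ is large in terms of $\varepsilon$, then $k$ is large. Lemma 7 (for $n\ge k^4$) and Lemma 8 (for $n\le k^4$) give $W=\Omega\big(n^{-2}\binom n{d+1}\big)$. Since $n-d\ge\varepsilon n/(1+\varepsilon)$, the bound follows from (7) and (8).

For each of the finitely many smaller values of $d$, use (3) when $n$ is large. In the finitely many cases left, the boundary of a simplex gives $H_{pm}(n,d)\ge1$.

For (c), we may again assume that $d$ is constant or tends to infinity. The first case is (3). In the second case $k=d+1\to\infty$ and $k^3/n\to0$. Lemma 7, (7) and (8) then give
$$H_{pm}(n,d)\ge(2-o(1))\frac1{d^2}\binom n{d-1},$$
which matches (a). ∎
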